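\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Oo}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ia}{\mathfrak a}
\newcommand{\bms}{\textsf{BMS}}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\Tr}{Tr}

\title{The Exponent of Safe Schedulability\\ for Bounded-Rate Multi-Mode Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bounded-rate multi-mode system a scheduler repeatedly selects a mode and a
duration, and an environment selects the rate of $n$ real variables from a
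polytope attached to that mode. The scheduler must keep the variables in a
safety polytope forever. Alur, Forejt, Moarref, and Trivedi proved that finding
the winner is co-NP complete, and polynomial for $n=2$. Later work made it
polynomial for every fixed $n$. We determine the exponent. For every fixed
$n\ge3$, an instance with $N$ extreme rates and safety constraints can be solved,
from any starting state, with $O(N^{n-1}\log N)$ operations. An algorithm with
exponent $n-1-\varepsilon$, for even one $n$, would solve CNF-SAT on $s$
variables in time $2^{(1-\delta)s}|F|^{O(1)}$, with no restriction on the width
or the number of clauses. The lower bound thus avoids the fixed-width
exponential time hypotheses, whose refutation was recently announced. Its proof
stores truth assignments in number fields taken from a class field tower. For
algorithms based on orientation tests, the exponent $n-1$ is optimal
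unconditionally. We also show that the problem is co-W[2] hard in the parameter
$n$, and that $O(N^n)$ operations suffice when the rate polytopes are given by
inequalities.
\end{abstract}

\section{Introduction}

Many controllers work by switching among a few modes whose effects are known only
approximately. In green scheduling~\cite{NBMP}, for instance, a mode is a set of
heating and cooling units that may run together within a peak power budget, and
the task is to keep all room temperatures in a comfortable range. Alur, Trivedi,
and Wojtczak~\cite{ATW} showed that linear programming solves such problems if
each mode moves the state at one known rate. Alur, Forejt, Moarref, and
Trivedi~\cite{AFMT} introduced \emph{bounded-rate multi-mode systems} (\bms{}),
in which an adversary picks the rate from a polytope.

We first recall what is known about this model. Call a vector $v$ an
\emph{escape direction} if every mode has a rate $r$ with $v\cdot r>0$. From the
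interior of the safety set, the scheduler wins exactly when there is no escape
direction~\cite{AFMT}. The same paper proves that schedulability is co-NP
complete, and that it is in P for two variables. Bhave, Jha, Krishna, Schewe,
and Trivedi~\cite{BJKST} extended the second result to every fixed number $n$ of
variables, and Le Roux, Pauly, and Raskin~\cite{LPR} obtained the corresponding
result for boundedness Minkowski games. These results do not say how fast the
degree of the polynomial has to grow with $n$. We show that the right degree is
$n-1$. The upper bound comes from a hyperplane arrangement. The lower bound
starts from the following observation.

\begin{example}\label{ex:strips}
Take three variables and a mode with the single rate $(0,0,1)$. Every escape
direction can then be scaled to the form $(x,1)$ with $x\in\R^2$. Add a mode
whose rates form the segment from $(-c,a)$ to $(c,-b)$, where $c\in\R^2$ and
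$a\le b$. It has a rate with positive product with $(x,1)$ exactly when $x$ lies
outside the strip $a\le c\cdot x\le b$. With many modes of this kind, the
scheduler wins if and only if the strips cover the plane.
\end{example}

With $n$ variables, the strips become slabs in $\R^{n-1}$. About $N$
axis-parallel slabs leave a grid of about $N^{n-1}$ small holes. We would like
the holes to stand for truth assignments, and each clause to fill the holes that
falsify it, using only about $N$ further slabs. Chinese remaindering shows how
one family of parallel slabs can inspect several coordinates at once.

\begin{example}\label{ex:crt}
Let $(x_1,x_2)$ range over $\{1,\dots,Q\}^2$, and consider any condition on the
pair $(x_1\bmod 2,\ x_2\bmod 3)$. The number $z=3x_1+4x_2$ is congruent to $x_1$
modulo $2$ and to $x_2$ modulo $3$. So the condition is constant on every line
$3x_1+4x_2=z$, and at most $7Q$ thin strips remove exactly the grid points that
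violate it. Other slopes read the residues modulo other primes.
\end{example}

This idea is enough for clauses of bounded width. However, the refutation of the
Exponential Time Hypothesis announced in October 2026~\cite{ETH} leaves no lower
bound to be drawn from such clauses. The hypothesis for \emph{unrestricted} CNF
formulas, called Weak SETH, is listed by Kundu et al.~\cite{KPSXZ} among those
not known to be ruled out. To use it we must read any small constant fraction of
$t$ stored bits. Example~\ref{ex:crt} does not extend that far: the bits are
spread over only $O(t/\log t)$ primes, and a single wide clause can touch all of
them.

We therefore replace $\Z$ by the ring of integers of a totally real number field
of degree $\Theta(t)$, in which $2$ splits completely. This ring has $\Theta(t)$
prime ideals of norm $2$, so each needs to hold only a constant number of bits.
Fields from a class field tower have bounded root discriminant, and this keeps
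the number of slabs small. A real embedding, followed by rounding, turns the
construction into an ordinary \bms{} with rational rates.

We complement this reduction in three ways. We prove the bound
$\Omega(N^{n-1})$ without any hypothesis for algorithms that see the rates only
through signs of determinants. We show that starting states on the boundary do
not raise the exponent, and that describing the rate sets by inequalities raises
it by at most one. Finally, we prove co-W[2] hardness in the parameter $n$. The
term ``fixed parameter tractable'' is used in~\cite{BJKST} to mean polynomial time
for each fixed $n$. In the usual sense of the term, schedulability is not
fixed-parameter tractable unless $\mathrm{FPT}=\mathrm W[2]$.

Covering a box by strips is one of the 3SUM-hard problems of Gajentaan and
Overmars~\cite{GO}. Fischer~\cite{Fis} has recently returned to the hardness of
this and other planar problems, and we claim no priority for a quadratic lower
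bound in the plane as such. Chinese remainder encodings are used in geometric
lower bounds by Chen~\cite{Chen} and by Saha, Xu, and Ye~\cite{SXY}. The use of
class field towers to obtain many small moduli comes from the number field codes
of Lenstra~\cite{Len} and Guruswami~\cite{Gur}. Towers with split primes also
underlie the recent counterexample to the unit distance conjecture~\cite{Unit}.
The discrete-time variant of the game, which we do not treat, is undecidable for
polytopes of rates~\cite{LPR}.

\section{Problem Definition}

\subsection{Schedulability Games}

\noindent\textbf{Systems.}
A \bms{} is a triple $\Hh=(M,n,\Rr)$, where $M$ is a finite nonempty set of modes
and each $\Rr(m)\subseteq\R^n$ is a nonempty convex polytope of \emph{rates}. A
\emph{safety set} is a bounded polytope
$S=\{x: a_i\cdot x\le b_i\text{ for all }i\}$, where all $a_i\ne0$.

\smallskip
\noindent\textbf{Plays.}
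In state $x$ the scheduler names a mode $m$ and a duration $\tau>0$. The
environment names a rate $r\in\Rr(m)$, and the state becomes $x+\tau r$. Both
players see the whole history. The scheduler wins an infinite play if all its
states lie in $S$ and the sum of the durations diverges.

\begin{definition}[Schedulability]
The \emph{schedulability problem} asks, for rational $\Hh$, $S$, and $x_0\in S$,
whether the scheduler has a strategy that wins every play from $x_0$.
\end{definition}

\subsection{Measures of Complexity}

\noindent\textbf{Size.}
In \emph{vertex form}, each $\Rr(m)$ is the convex hull of a given list of rates,
and $N$ is the total number of listed rates and inequalities of $S$. In
\emph{inequality form}, all polytopes are given by inequalities, and $N$ is their
total number. Vertex form is the default. We write $B$ for the largest bit length
of an input number. An \emph{operation} is an arithmetic operation or a
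comparison, and it costs $(B+\log N)^{O(1)}$ time in our algorithms. When $n$ is
fixed, implied constants may depend on it.

\smallskip
\noindent\textbf{Weak SETH.}
This is the hypothesis that for no $\delta>0$ can satisfiability of all CNF
formulas $F$ on $s$ variables be decided in time
$2^{(1-\delta)s}|F|^{O(1)}$~\cite{KPSXZ}.

\smallskip
\noindent\textbf{Orientation tests.}
An \emph{orientation test} returns the sign of the determinant of $n$ vectors,
each of which is a listed rate or a standard unit vector.

\smallskip
The following is our main result.

\begin{theorem}[Exponent]\label{thm:main}
Fix $n\ge3$.
\begin{enumerate}
\item[(i)] Schedulability can be decided with $O(N^{n-1}\log N)$ operations, for
every starting state.
\item[(ii)] If it can be decided in time $N^{n-1-\varepsilon}B^{O(1)}$ for some
$\varepsilon>0$, then Weak SETH is false.
\item[(iii)] A deterministic algorithm that accesses the rates only through
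orientation tests needs $\Omega(N^{n-1})$ tests in the worst case.
\end{enumerate}
Parts (ii) and (iii) hold already when every rate set is a point or a segment,
$S=[-1,1]^n$, and $x_0=0$.
\end{theorem}

An unconditional form of (ii) for all $n$ would imply
$\mathrm P\ne\mathrm{NP}$, since schedulability is in co-NP. A segment is described
by $O(1)$ inequalities, so (ii) also applies to inequality form. In that form a
rate set can have $\Theta(N^{\lfloor n/2\rfloor})$ vertices, and listing them
before applying (i) gives an exponent quadratic in $n$. This can be avoided.

\begin{theorem}\label{thm:ineq}
For fixed $n\ge3$, schedulability in inequality form can be decided with
$O(N^n)$ operations, for every starting state.
\end{theorem}

When $n$ is part of the input we obtain the following. The hardness proof
in~\cite{AFMT} uses three rates per mode, and one rate per mode is
polynomial~\cite{ATW}.

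\begin{theorem}\label{thm:param}
Schedulability is co-W[2] hard in the parameter $n$. With at most two listed rates
per mode, it is co-W[1] hard and co-NP complete.
\end{theorem}

\section{Solving Schedulability Games}

This section proves Theorems~\ref{thm:main}(i) and~\ref{thm:ineq}. We treat
interior starting states first, and then reduce the other starting states to the
same geometric question.

\subsection{Interior Starting States}

An \emph{escape direction} for sets $V_1,\dots,V_k$ in a linear space
$L\subseteq\R^n$ is a vector $v\in L$ such that every $V_m$ contains some $r$ with
$v\cdot r>0$. If $k=0$, every $v\in L$ qualifies. Replacing the sets by their
convex hulls does not change the escape directions.

\begin{theorem}[\cite{AFMT}]\label{thm:afmt}
The scheduler wins from an interior point of $S$ if and only if the rate sets
have no escape direction in $\R^n$.
\end{theorem}

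This condition can be checked by a standard traversal of an arrangement.

\begin{lemma}\label{lem:search}
Let $j=\dim L\ge2$. For at most $N$ finite subsets of $L$ of total size at most
$N$, the existence of an escape direction can be decided with
$O(N^{j-1}\log N)$ operations. For $j\le1$, $O(N)$ operations suffice.
\end{lemma}

\begin{proof}
Delete all zero vectors. Answer yes if there are no sets, and no if some set is
empty. This settles $j=0$, and for $j=1$ we try both directions. The escape
directions form an open set. So one exists if and only if some open cell of the
arrangement of the hyperplanes $r^\perp$ consists of escape directions.

For $j=2$, sort the rays of the arrangement by angle and rotate $v$ through the
cells. Maintain for each set the number of its vectors with $v\cdot r>0$, and
also the number of sets whose count is zero. Each vector causes two updates.

For $j>2$, try every input vector $q$ and every sign $\sigma\in\{1,-1\}$. Remove
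the sets that contain a positive multiple of $\sigma q$, project the others
orthogonally onto $L\cap q^\perp$, and recurse. If $u$ solves the smaller
instance, then $u+\lambda\sigma q$ solves the original one for small
$\lambda>0$. Conversely, a cell of escape directions has a facet in some
$q^\perp$. Let $\sigma q$ point to the side of the cell, and take a point $u$ of
the facet that is on no other hyperplane of the arrangement. For every $r$ not
parallel to $q$, the product $u\cdot r$ has the sign that $r$ takes on the cell.
Hence $u$ solves the smaller instance. There are at most $2N$ recursive calls,
each prepared with $O(N)$ operations.
\end{proof}

\subsection{Arbitrary Starting States}

For $y\in S$ let $T(y)=\{i:a_i\cdot y=b_i\}$. For $I\subseteq T(x_0)$ let
$L_I=\{r:a_i\cdot r=0\text{ for all }i\in I\}$. A mode $m$ is \emph{$I$-usable}
if $a_i\cdot r\le0$ for all $i\in I$ and $r\in\Rr(m)$. We call $I$
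\emph{blocking} if the sets $\Rr(m)\cap L_I$, for the $I$-usable modes $m$, have
an escape direction in $L_I$.

The next lemma restates the co-NP certificate of~\cite{AFMT}, whose correctness is
sketched there. Our proof uses the bookkeeping strategy of~\cite{BJKST,LPR}.

\begin{lemma}\label{lem:block}
If some $I\subseteq T(x_0)$ is blocking, then the environment wins from $x_0$. If
no set $T(y)\subseteq T(x_0)$ with $y\in S$ is blocking, then the scheduler wins
from $x_0$.
\end{lemma}

\begin{proof}
Let $I$ be blocking, with escape direction $v$. The environment answers each
usable mode $m$ with a fixed $r_m\in\Rr(m)\cap L_I$ such that $v\cdot r_m>0$. While
only usable modes are played, the constraints in $I$ stay tight. So the first
unusable mode lets the environment leave $S$. If none is ever played, then
$v\cdot x$ grows at a rate of at least $\min_m v\cdot r_m>0$. As $S$ is bounded,
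the play leaves $S$ or time converges.

For the second claim, we show by induction on $|T(y)|$ that the scheduler wins
from every $y\in S$ with $T(y)\subseteq T(x_0)$. Let $I=T(y)$ and let $U$ be the
set of $I$-usable modes. It is nonempty because $I$ is not blocking. Choose
$\tau>0$ so that the constraints outside $I$ are strict at all points within
distance $|M|\tau\max_r\|r\|$ of $y$, where $r$ ranges over all rates. As long as
the environment answers in $L_I$, the scheduler keeps the state in the form
\[
 y+\sum_{m\in U}\tau_m r_m,\qquad 0\le\tau_m\le\tau,\qquad
 r_m\in\Rr(m)\cap L_I\ \text{ if }\tau_m>0 .
\]
Initially all $\tau_m$ are zero. If all are positive, then $0$ is a convex
combination of the $r_m$, since otherwise a separating vector would make $I$
blocking. Subtracting a suitable multiple of this combination makes some $\tau_m$
zero and keeps the others nonnegative. The scheduler plays a mode with $\tau_m=0$
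for time $\tau$. An answer $r\in L_I$ is recorded as $r_m=r$ and $\tau_m=\tau$. An
answer outside $L_I$ leads to a state $y'\in S$ with $T(y')\subsetneq I$, where
the induction hypothesis applies. If this never happens, the play stays in $S$
and every round lasts $\tau$.
\end{proof}

The \emph{rank} of $I\subseteq T(x_0)$ is the dimension of the span of
$\{a_i:i\in I\}$. We call $I$ \emph{closed} if it contains every $i\in T(x_0)$
for which $a_i$ is in that span. Let
\[
 C=\{u:a_i\cdot u\le0\text{ for all }i\in T(x_0)\},\qquad
 I(u)=\{i\in T(x_0):a_i\cdot u=0\}.
\]
Every $T(y)\subseteq T(x_0)$ equals $I(u)$ for $u=y-x_0\in C$, and so it is closed.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The algorithm answers no if and only if one of the following sets is blocking:
\begin{enumerate}
\item the closed sets of rank at most $n-2$;
\item the sets $I(u)$ of rank $n-1$ with $u\in C\setminus\{0\}$;
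\item the set $I(0)=T(x_0)$.
\end{enumerate}
This is correct by Lemma~\ref{lem:block}. To test a set $I$, we find the usable
modes with $O((|I|+1)N)$ operations. For a usable mode, $\Rr(m)\cap L_I$ is a face
of $\Rr(m)$, possibly empty. It is therefore the convex hull of the listed rates
in $L_I$, and Lemma~\ref{lem:search} applies.

There are $O(N^c)$ closed sets of rank $c$. We list them with $O(N^{c+1})$
operations, by closing every independent $c$-subset and keeping the result only
if the subset is its greedy basis. Their total size is also $O(N^c)$, because
each element of a closed set lies in one of its bases, and a basis determines the
set. For $c\le n-2$, the tests thus cost
$O(N^{c+1}+N^c\cdot N^{n-c-1}\log N)=O(N^{n-1}\log N)$ in total.

Now let $I(u)$ be of the second kind, and let $J\subset I(u)$ be any closed set
of rank $n-2$. For $i\in I(u)\setminus J$, the functional $a_i$ vanishes at $u$
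but not on the plane $L_J$. Hence $u$ is on the boundary of the cone $C\cap L_J$
in that plane. Conversely, every nonzero boundary point of such a cone gives a
set of the second kind. The boundary lies in at most two lines, which we find
with $O(N)$ operations by adding half-planes one at a time. So there are
$O(N^{n-2})$ sets of the second kind, and we remove duplicates by sorting the
lines. Since $n\ge3$, each $i\in I(u)$ belongs to some such $J\subset I(u)$.
The total size of these sets is therefore at most $2\sum_J|J|=O(N^{n-2})$, and
they can be listed and tested within the stated bound.

Finally, if $T(x_0)$ is not of the first kind, its test costs $O(N^2)$.
\end{proof}

\subsection{Rate Sets Given by Inequalities}

Here we search for an escape direction without listing vertices. The device of
reversing the active constraints comes from reverse convex
programming~\cite{Ueing,HJ}. We use Megiddo's theorem~\cite{Meg} that a linear
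program with $O(1)$ variables and $N$ constraints can be solved with $O(N)$
operations.

\begin{lemma}\label{lem:ineq}
Fix $j\ge1$. For $k\ge1$ polytopes $P_m=\{r\in\R^j:A_mr\le\beta_m\}$ with $N$
inequalities in total, the existence of an escape direction can be decided with
$O(k^{j-1}N)$ operations.
\end{lemma}

\begin{proof}
If some $P_m$ is empty, the answer is no. Otherwise put
$h_m(v)=\max_{r\in P_m}v\cdot r$. Suppose that there is an escape direction, and
choose vertices $r_m\in P_m$ that witness it. They have $O(B)$ bits. The linear
program
\[
 \max\{\lambda: v\cdot r_m\ge\lambda\text{ for all }m,\ v\in[-1,1]^j\}
\]
has a positive optimum, attained on a facet $\Phi$ of the cube. By Cramer's rule
the optimum is at least a number $\lambda_0=2^{-O(B)}$ that depends only on $B$
and $j$. So the compact set
$G=\{v\in\Phi:h_m(v)\ge\lambda_0\text{ for all }m\}$ is nonempty. Let $p$ be its
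lexicographic maximum.

We work in the affine hull of $\Phi$, and write the inequalities of $\Phi$ also as
$h\ge\lambda_0$, with $h$ affine. Then $G$ is defined by $k+2(j-1)$ conditions
$h\ge\lambda_0$ with $h$ convex. For each $h$ choose an affine function
$\hat h\le h$ with $\hat h(p)=h(p)$. The polytope defined by the conditions
$\hat h\ge\lambda_0$ lies in $G$ and contains $p$, so $p$ is its lexicographic
maximum. An optimal basis is a set $J$ of $j-1$ conditions, tight at $p$, such that
$p$ is the lexicographic maximum of $\{\hat h\ge\lambda_0:h\in J\}$. By
reflection in $p$, it is the lexicographic minimum of
$\{\hat h\le\lambda_0:h\in J\}$. This set contains the convex set
\[
 G_J=\{v:h(v)\le\lambda_0\text{ for all }h\in J\},
\]
which contains $p$. Hence $p$ is the lexicographic minimum of $G_J$.

The algorithm tries all $O(k^{j-1})$ pairs $(\Phi,J)$. By duality,
$h_m(v)\le\lambda_0$ holds if and only if $v=A_m^{\mathsf T}y$ and
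$\beta_m\cdot y\le\lambda_0$ for some $y\ge0$. So the coordinates of the
lexicographic minimum of $G_J$, if it exists, are the optimal values of $j-1$
successive linear programs with $O(1)$ constraints other than sign constraints.
Their duals have $O(1)$ variables and are solved with $O(N)$ operations. Another
$O(N)$ operations check whether all $h_m$ are positive at the point found.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Compute $\max_{r\in\Rr(m)}a_i\cdot r$ for all $i$ and $m$, with $O(N^2)$
operations. We test all closed sets. Those of rank $c\le n-1$, and their usable
modes, are listed with $O(N^{c+1})$ operations as before. For each of them we
write the polytopes $\Rr(m)\cap L_I$ in a basis of $L_I$ and apply
Lemma~\ref{lem:ineq}. This costs $O(N^c\cdot N^{n-c})$ in total. A closed set of
rank $n$ equals $T(x_0)$, and is blocking exactly when no mode is usable.
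\end{proof}

\section{Complexity}

We now prove the lower bounds. Throughout this section $d=n-1$, $S=[-1,1]^n$, and
$x_0=0$.

\subsection{Modes as Slabs}

A \emph{slab} is a set $\{x\in\R^d:c\cdot x\in J\}$, where $J$ is a closed bounded
interval or a closed half-line.

\begin{lemma}\label{lem:slab}
From $k$ slabs in $\R^d$ one can write down a \bms{} with $d+1$ variables and
$k+1$ modes, each with at most two listed rates, that is schedulable if and only
if the slabs cover $\R^d$.
\end{lemma}

\begin{proof}
One mode has the single rate $(0,\dots,0,1)$. The mode of a slab lists $(-c,a)$ if
$J$ has a lower end $a$, and $(c,-b)$ if $J$ has an upper end $b$. As in
Example~\ref{ex:strips}, the escape directions are the positive multiples of the
vectors $(x,1)$ with $x$ in no slab. Apply Theorem~\ref{thm:afmt}.
\end{proof}

\subsection{Storing Assignments in a Number Field}

The fields in the next proposition are known to exist by the theorem of Golod and
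Shafarevich. We also need to compute them, and Appendix~\ref{app:fields} shows how.

\begin{proposition}\label{prop:fields}
There is a constant $\rho\ge2$ with the following property. For every power of two
$D\ge2$, one can compute in time $2^{O(D)}$ a totally real number field $K$ of
degree $D$ and discriminant $\rho^D$ in which $2$ splits completely. The output is
the multiplication table of an integral basis, and has $D^{O(1)}$ bits.
\end{proposition}

Let $K$ be a totally real field of degree $D\ge2$ and discriminant $\rho^D$. Let
$\Oo$ be its ring of integers, and $\sigma_1,\dots,\sigma_D$ its embeddings. They
make $\Oo$ a lattice in $\R^D$. We identify $z$ with the real number
$\sigma_1(z)$, and use the normalized norms
\[
 \|z\|_1=\frac1D\sum_{j}|\sigma_j(z)|,\qquad
 \|z\|_2=\Bigl(\frac1D\sum_j\sigma_j(z)^2\Bigr)^{1/2}.
\]
The Cauchy--Schwarz inequality gives $\|z\|_1\le\|z\|_2$ and
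$\|yz\|_1\le\|y\|_2\|z\|_2$. The following estimates are standard; compare
\cite{BF} for the last one.

\begin{lemma}\label{lem:lattice}
Let $R\ge1$.
\begin{enumerate}
\item[(a)] At most $(2R+1)^D$ elements $z\in\Oo$ satisfy $\|z\|_1\le R$.
\item[(b)] As real numbers, these elements lie in $[-DR,DR]$, and any two differ
by at least $(4R)^{-D}$.
\item[(c)] Every residue class modulo a nonzero ideal $\ia$ contains an element
$z$ with $\|z\|_2\le\frac{\rho}{2}\,|\Oo/\ia|^{1/D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero $y\in\Oo$ has $\prod_j|\sigma_j(y)|\ge1$, and so $\|y\|_1\ge1$ by the
AM--GM inequality. The open $\|\cdot\|_1$-balls of radius $1/2$ about lattice
points are therefore disjoint, and comparing volumes gives (a).

The first claim of (b) is immediate. If $y\ne0$ and $\|y\|_1\le2R$, then AM--GM
gives $\prod_{j\ge2}|\sigma_j(y)|\le(2RD/(D-1))^{D-1}\le(4R)^D$. This proves the
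second.

For (c), the lattice dual to $\ia$ is the fractional ideal
$(\ia\mathfrak d)^{-1}$, where $\mathfrak d$ is the different. Its norm is
$(|\Oo/\ia|\rho^D)^{-1}$. By AM--GM, its nonzero vectors have Euclidean length at
least $\sqrt D\,\rho^{-1}|\Oo/\ia|^{-1/D}$. Banaszczyk's transference
theorem~\cite{Ban} states that the covering radius of a lattice in $\R^D$, times
the length of a shortest nonzero dual vector, is at most $D/2$. Hence $\ia$ has
covering radius at most $\sqrt D\,\frac\rho2|\Oo/\ia|^{1/D}$.
\end{proof}

We use one algorithmic fact about lattices. Given a rational ellipsoid
$E\subset\R^D$, the set $E\cap\Z^D$ can be listed deterministically in time
$2^{O(D)}(1+|E\cap\Z^D|)$ times a polynomial in the input length~\cite{MV,DPV}.
Since $\|z\|_2^2=\Tr(z^2)/D$ is a rational quadratic form,
Lemma~\ref{lem:lattice}(a) shows that
\begin{equation}\label{eq:enum}
 \text{for a constant integer $R$, the set $\{z\in\Oo:\|z\|_2\le R\}$ can be
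 listed in time $2^{O(D)}$.}
\end{equation}

The next proposition is the core of the reduction. It places all assignments to
$t$ variables in a $d$-dimensional grid. Any $\gamma t$ of the variables can then
be read from a single projection, which has little more than $2^{t/d}$ pieces.

\begin{proposition}[Encoding]\label{prop:enc}
For all $d\ge2$ and $\eta>0$ there are $\gamma>0$ and $\kappa\ge1$ such that the
following holds for all large $t$. Put $\Lambda=2^{(1/d+\eta)t}$. There are sets
$X_1,\dots,X_d\subset\R$ and a surjection
$\dec\colon X=X_1\times\dots\times X_d\to\{0,1\}^t$ such that:
\begin{enumerate}
\item[(a)] each $X_i$ is a union of at most $\Lambda$ disjoint bounded open
intervals;
\item[(b)] for each $W\subseteq\{1,\dots,t\}$ with $|W|\le\gamma t$, there are a
vector $c_W\in\Q^d$ and at most $\Lambda$ disjoint closed intervals, labelled by
elements of $\{0,1\}^W$, such that for every $x\in X$ the number $c_W\cdot x$ lies
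in an interval with label $\dec(x)|_W$.
\end{enumerate}
All endpoints and coordinates are rationals with $O(t)$ bits. The intervals,
vectors, and labels, for all $W$ together, can be computed in time $2^{\kappa t}$.
\end{proposition}

\begin{proof}
\emph{Parameters.} Fix an integer $\ell_0\ge\eta^{-1}\log_2(3d\rho^2)$ and put
$\gamma=1/(8\ell_0^2)$. Let $D$ be the power of two with
$t/(2\ell_0)<D\le t/\ell_0$. For large $t$ we have $D\ge d$. Put
\[
 g=\lfloor D/d\rfloor,\qquad \ell=\lceil t/(dg)\rceil,\qquad Q=2^{\ell g}.
\]
Since $dg\ge D/2$, we have $\ell\le4\ell_0$. Consequently
\begin{equation}\label{eq:par}
 \ell\gamma t\le D,\qquad dg\ell\ge t,\qquad Q\le2^{t/d+D}.
\end{equation}
Take the field of degree $D$ from Proposition~\ref{prop:fields}. There are $D$
prime ideals $\pp$ above $2$, each with a residue map
$\varphi_\pp\colon\Oo\to\Oo/\pp^\ell\cong\Z/2^\ell\Z$. Choose disjoint sets
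$P_1,\dots,P_d$ of $g$ such primes each.

\smallskip
\emph{Storing.} Let $A_i$ contain one element of least $\|\cdot\|_2$ from each
class modulo $\prod_{\pp\in P_i}\pp^\ell$. By Lemma~\ref{lem:lattice}(c), every
$\alpha\in A_i$ has $\|\alpha\|_2\le\frac\rho2Q^{1/D}$. For a tuple
$\alpha=(\alpha_1,\dots,\alpha_d)\in A_1\times\dots\times A_d$, consider the
$dg\ell$ binary digits of the residues $\varphi_\pp(\alpha_i)$ with $\pp\in P_i$.
Assign the $t$ variables to distinct digit positions, and let $\dec(\alpha)$ be
the assignment read there. By the Chinese remainder theorem, $\dec$ is onto.

\smallskip
\emph{Reading.} Given $W$, let $P_W$ be the set of primes that hold a variable of
$W$. By \eqref{eq:par}, the ideal $\prod_{\pp\in P_W}\pp^\ell$ has index at most
$2^D$. The Chinese remainder theorem and Lemma~\ref{lem:lattice}(c) give
$c_1,\dots,c_d\in\Oo$ with $\|c_i\|_2\le\rho$ and
\[
 \varphi_\pp(c_i)=1\quad(\pp\in P_W\cap P_i),\qquad
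 \varphi_\pp(c_i)=0\quad(\pp\in P_W\setminus P_i).
\]
For $z=\sum_ic_i\alpha_i$ and $\pp\in P_W\cap P_i$ we get
$\varphi_\pp(z)=\varphi_\pp(\alpha_i)$. So $z$ determines $\dec(\alpha)|_W$, which
we call the label of $z$. Let $Z_W$ be the set of all these sums.

\smallskip
\emph{Counting.} Every $z\in Z_W$ satisfies
\[
 \|z\|_1\le\sum_i\|c_i\|_2\|\alpha_i\|_2\le R:=\tfrac12d\rho^2Q^{1/D}.
\]
The $c_i$ and the elements of the $A_i$ also have $\|\cdot\|_1\le R$. By
Lemma~\ref{lem:lattice}(a) and \eqref{eq:par}, each $Z_W$ and each $A_i$ has size
at most
\[
 (3R)^D\le(3d\rho^2)^D\,2^{t/d}\le\Lambda .
\]

\emph{Rounding.} Since $Q^{1/D}\le2^{4\ell_0}$, there is an integer $R_0\ge R$ that
does not depend on $t$. Put $H=DR_0$, $\mu=\frac15(4R_0)^{-D}$, and
$\nu=\mu/(6dH)$. By Lemma~\ref{lem:lattice}(b), all the algebraic numbers above
lie in $[-H,H]$, and distinct ones differ by at least $5\mu$. For each such
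number $y$, choose an integer multiple $\tilde y$ of $\nu$ with
$|\tilde y-y|\le\nu$. Define
\[
 X_i=\bigcup_{\alpha\in A_i}(\tilde\alpha-\nu,\ \tilde\alpha+\nu),\qquad
 c_W=(\tilde c_1,\dots,\tilde c_d).
\]
For $z\in Z_W$, give the interval $[\tilde z-\mu,\tilde z+\mu]$ the label of $z$.
The intervals of each family are disjoint, because $5\mu-2\nu>2\mu$. A point
$x\in X$ thus belongs to a unique tuple $\alpha$, and we set
$\dec(x)=\dec(\alpha)$. We have $|x_i-\alpha_i|\le2\nu$, so for
$z=\sum_ic_i\alpha_i$,
\[
 |c_W\cdot x-\tilde z|\le d\bigl(2\nu(H+1)+\nu H\bigr)+\nu\le6dH\nu=\mu .
\]
This proves (a) and (b), and all the rationals have $O(t)$ bits.

\smallskip
\emph{Time.} The $\varphi_\pp$ are exactly the ring homomorphisms
$\Oo\to\Z/2^\ell\Z$. We find them by trying all $2^{\ell D}$ images of the basis.
By \eqref{eq:enum}, we find the $A_i$ and the $c_i$ in a list of $2^{O(D)}$
elements. There are at most $2^t$ sets $W$, and for each we run through all
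$Q^d=2^{O(t)}$ tuples. Approximating $\sigma_1(y)$ to $O(t)$ bits takes polynomial
time, by real root isolation for a primitive element. The total is $2^{O(t)}$.
\end{proof}

\subsection{Reduction from CNF-SAT}

Computing the encoding costs more than trying all $2^t$ assignments. But it does
not depend on the formula, so we compute it once, for a fraction of the variables,
and reuse it. Long clauses are shortened by Schuler's branching~\cite{Sch}.

\begin{lemma}[\cite{Sch}]\label{lem:width}
Fix $\gamma>0$ and let $t\ge2/\gamma$. From a CNF formula with $t$ variables and
$k$ clauses, one can compute in polynomial time a list of CNF formulas, each with
at most $k$ clauses of width at most $\gamma t$, such that the input is
satisfiable if and only if some formula on the list is.
\end{lemma}

\begin{proof}
Remove repeated literals and tautological clauses, and put
$w=\lfloor\gamma t\rfloor$. If a clause has more than $w$ literals, select $w$ of
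them and branch. In the first branch, replace the clause by the disjunction of the
selected literals. In the second, set them to false and simplify. A formula is
satisfiable if and only if one of its two children is. A path in this tree has at
most $k$ steps of the first kind and at most $t/w\le2/\gamma$ of the second. So
the tree has $(k+2)^{O(1)}$ nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that schedulability with $d+1$ variables can be decided in time
$N^{d-\varepsilon}B^{O(1)}$. We may assume $\varepsilon\le1$. Take $\gamma$ and
$\kappa$ from Proposition~\ref{prop:enc} for $\eta=\varepsilon/(2d^2)$. Let $F$
have $s$ variables, with $s$ large. Put $t=\lfloor s/(2\kappa)\rfloor$ and compute
the encoding, in time $2^{s/2}$.

Run through the $2^{s-t}$ assignments to all but the first $t$ variables, and
apply Lemma~\ref{lem:width} to each remaining formula. It suffices to decide every
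resulting formula $F'$, and we may assume that $F'$ has no empty clause. We form
the following slabs.
\begin{itemize}
\item For each $i$ and each component $J$ of $\R\setminus X_i$, take
$\{x:x_i\in J\}$.
\item For each clause of $F'$, with variable set $W$, take $\{x:c_W\cdot x\in J\}$
for every interval $J$ of the family of $W$ whose label falsifies the clause.
\end{itemize}
The slabs of the first kind cover exactly the complement of $X$. By
Proposition~\ref{prop:enc}(b) and the disjointness of the intervals, the slabs of
a clause contain $x\in X$ exactly when $\dec(x)$ falsifies that clause. Since
$\dec$ is onto, the slabs cover $\R^d$ if and only if $F'$ is unsatisfiable.

Lemma~\ref{lem:slab} gives an instance with $N=O(|F|\Lambda)$ and $B=O(t)$. As
$d-\varepsilon\ge1$, writing and solving it takes time
$\Lambda^{d-\varepsilon}|F|^{O(1)}$. Moreover
\[
 (1/d+\eta)(d-\varepsilon)\le1-\varepsilon/d+\eta d=1-\varepsilon/(2d).
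\]
The total time is therefore at most
\[
 2^{s/2}+2^{s-t}\,2^{(1-\varepsilon/(2d))t}\,|F|^{O(1)}
 \le2^{(1-\delta)s}|F|^{O(1)},\qquad\delta=\frac{\varepsilon}{4d\kappa}.\qedhere
\]
\end{proof}

The proof also shows that, under Weak SETH, deciding whether $N$ slabs cover
$\R^d$ requires exponent $d$, for every fixed $d\ge2$.

\subsection{Orientation Tests}

For an interior starting state, the algorithm of Lemma~\ref{lem:search} needs only
orientation tests. It asks whether vectors are zero or parallel, and how they are
ordered by angle, modulo the span of a few chosen rates. Each such question is
settled by $O(1)$ determinants, after completing to a basis with unit vectors. The
matching lower bound follows the adversary method of Erickson and
Seidel~\cite{ES}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Put $\xi=1/(8d^2)$, $a=d\xi$, and $b=da+(d+\frac12)\xi$. For each $i$, cover by
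slabs the points whose $i$-th coordinate is outside $\bigcup_{j=1}^Q(j-a,j+a)$. Add
the slabs $|x_1+\dots+x_d-k|\le b$ for $k=d,\dots,dQ$. Since $da<b$, all of $\R^d$
is covered. Lemma~\ref{lem:slab} gives a schedulable system with $N=\Theta(Q)$.

Apart from $(0,\dots,0,1)$, every vector available to a test has the form
$\pm(c,-\theta)$. Its \emph{direction} $c$ is a unit vector of $\R^d$ or the
all-ones vector. Its \emph{threshold} $\theta$ is $0$ or $j\pm a$ in the first
case, and $k\pm b$ in the second. Consider a determinant of $d+1$ distinct
available vectors. If it contains $(0,\dots,0,1)$, or has fewer than $d$ different
directions, it does not depend on the thresholds. Otherwise there are two cases.
\begin{itemize}
\item One direction occurs twice. The determinant is then the difference of its
two thresholds, up to sign, and has absolute value at least
$\min(2a,1-2b)>d\xi$.
\item All $d+1$ directions occur. The determinant is then
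$\pm(\theta_0-\theta_1-\dots-\theta_d)$, where $\theta_0$ belongs to the all-ones
vector. It has absolute value at least $\min(b-da,\,1-b-da)>d\xi$.
\end{itemize}
So no test changes its answer when at most $d$ of its thresholds move by $\xi$.

Fix $(j_1,\dots,j_d)\in\{1,\dots,Q\}^d$ and let $k=\sum_ij_i$. For every $i$, raise
the threshold $j_i+a$ of coordinate $i$ by $\xi$. Lower the threshold $k+b$ by
$\xi$. Since $d(a+\xi)>b-\xi$, a point with each $x_i$ just below $j_i+a+\xi$ is
now uncovered, and the new system is not schedulable. Only a test on exactly the
$d+1$ changed rates can tell the two systems apart. On the original system, a
correct algorithm must therefore make $Q^d$ different tests.
\end{proof}

\subsection{The Number of Variables as a Parameter}

We use that Hitting Set is W[2]-hard and Clique is W[1]-hard, when the parameter
is the solution size $k$~\cite{DF}.

\begin{proof}[Proof of Theorem~\ref{thm:param}]
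Consider a family of nonempty subsets of $\{1,\dots,q\}$. Let $n=2k+1$ and write
$v=(x_1,y_1,\dots,x_k,y_k,\lambda)$. For $1\le i\le k$ and $1\le a\le q$, define
the rate $r_{i,a}$ by
\[
 v\cdot r_{i,a}=2ax_i-y_i-(a^2-\tfrac14)\lambda .
\]
For all $i$ and $a\ne b$, add a mode with the single rate $-r_{i,a}-r_{i,b}$. For
each set $E$ of the family, add a mode that lists all $r_{i,a}$ with $a\in E$.

Let $v$ be an escape direction. By the modes of the first kind, each $i$ has at
most one $a$ with $v\cdot r_{i,a}>0$. By those of the second kind, these at most
$k$ elements hit every set. Conversely, if $a_1,\dots,a_k$ hit every set, take
$x_i=a_i$, $y_i=a_i^2$, and $\lambda=1$. Then
$v\cdot r_{i,a}=\frac14-(a-a_i)^2$, and $v$ is an escape direction. This proves
co-W[2] hardness.

Next, consider a graph on $\{1,\dots,q\}$ and let $d=k$. For each $i$, cover by
slabs the points whose $i$-th coordinate is at distance at least $1/(8q)$ from
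$\{1,\dots,q\}$. For all $i<j$, and all ordered pairs $(a,b)$ of equal or
nonadjacent vertices, add the slab $|x_i+qx_j-a-qb|\le\frac14$. If $x_i$ and $x_j$
are within $1/(8q)$ of vertices $a'$ and $b'$, then $x_i+qx_j$ is within $\frac14$
of the integer $a'+qb'$, and this integer determines $(a',b')$. So some point is
uncovered if and only if the graph has a $k$-clique. With Lemma~\ref{lem:slab},
this is a polynomial-time reduction with $n=k+1$ and at most two rates per mode.
It gives both co-W[1] hardness and co-NP hardness. Membership in co-NP is proved
in~\cite{AFMT}.
\end{proof}

\section{Conclusion}

For every fixed number $n\ge3$ of variables, schedulability of a \bms{} given by
its extreme rates can be decided with exponent $n-1$. This exponent is optimal
unconditionally for algorithms based on orientation tests, and under Weak SETH for
all algorithms. Rate segments and an interior starting state already give the
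worst case. For rate sets given by inequalities we have not determined the
exponent exactly: it is at most $n$, and at least $n-1$ under Weak SETH. Closing
this gap remains open.

\appendix
\section{Proof of Proposition~\ref{prop:fields}}\label{app:fields}

We use the following standard form of the Golod--Shafarevich criterion.

\begin{theorem}[\cite{GS}; see \cite{Mai,Gur} for the form with split places]
\label{thm:gs}
Let $K_0$ be a number field, and let $\Sigma$ be a finite set of its places that
contains all infinite places. Let $\mathrm{Cl}_\Sigma$ be the class group modulo
the classes of the finite primes in $\Sigma$. If the $2$-rank of
$\mathrm{Cl}_\Sigma$ is at least $2+2\sqrt{|\Sigma|+1}$, then the maximal
unramified pro-$2$ extension $\Omega$ of $K_0$ in which all places of $\Sigma$
split completely is infinite.
\end{theorem}

\noindent\textbf{The tower.}
Let $\Delta$ be a product of eleven distinct primes congruent to $1$ modulo $8$.
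Put $\rho=\sqrt\Delta$ and $K_0=\Q(\sqrt\Delta)$. This field has discriminant
$\rho^2$, and $2$ splits in it. Let $\Sigma$ consist of the two real places and the
two primes above $2$. By genus theory, the class group has $2$-rank at least $9$.
So $\mathrm{Cl}_\Sigma$ has $2$-rank at least $7>2+2\sqrt5$, and $\Omega$ is
infinite.

Call a field $K$ \emph{good} if it is reached from $K_0$ by finitely many quadratic
extensions, it is totally real, its discriminant is $\rho^{[K:\Q]}$, and $2$ splits
completely in it. The condition on the discriminant says that no finite prime
ramifies in $K/K_0$. The Galois closure of a good field over $K_0$ is thus an
unramified $2$-extension in which $\Sigma$ splits, and so $K\subset\Omega$. The
group $\mathrm{Gal}(\Omega/K)$ is a nontrivial pro-$2$ group, and has an open
subgroup of index two. Hence \emph{every} good field has a good quadratic
extension, and we can build the tower without backtracking.

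\smallskip
\noindent\textbf{A small generator.}
Let $K$ be good of degree $D$, and let $K'$ be a good quadratic extension. The
lattice $\Oo_{K'}\subset\R^{2D}$ has covolume $\rho^D$. By averaging, some
axis-parallel cube of side $3\rho$ contains at least
$(3\rho)^{2D}/\rho^D=(9\rho)^D$ of its points. Subtracting one of them gives that
many elements whose conjugates all lie in $[-3\rho,3\rho]$. By
Lemma~\ref{lem:lattice}(a), at most $(6\rho+1)^D<(9\rho)^D$ of these are in $K$.
Take one, $\theta$, outside $K$, and let $\theta'$ be its conjugate over $K$. Then
$\beta=(\theta-\theta')^2$ satisfies
\[
 \beta\in\Oo_K,\qquad\|\beta\|_2\le36\Delta,\qquad K'=K(\sqrt\beta).
\]

\noindent\textbf{One step of the algorithm.}
Suppose that $\Oo_K$ is given by a multiplication table with $D^{O(1)}$ bits. By
\eqref{eq:enum}, list all $\beta\in\Oo_K$ with $\|\beta\|_2\le36\Delta$. Discard the
squares, whose square roots are on the same list. For each remaining $\beta$ let
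$K'=K(\sqrt\beta)$. The order $\Oo_K[\sqrt\beta]$ has discriminant
$\rho^{2D}\mathrm N_{K/\Q}(4\beta)$. Its absolute value is $2^{O(D)}$, so we can
factor it by trial division. Given an order and the primes that divide its
discriminant, the maximal order can be computed in polynomial time~\cite{BL}.

Let $\omega_1,\dots,\omega_{2D}$ be the resulting integral basis. The field $K'$ is
totally real if and only if the matrix $(\Tr(\omega_i\omega_j))$ is positive
definite, and its discriminant is the determinant of this matrix. The prime $2$
splits completely if and only if $\Oo_{K'}/2\Oo_{K'}$ is a Boolean ring, that is,
$\omega_i^2\equiv\omega_i\pmod 2$ for all $i$. So we can test in polynomial time
whether $K'$ is good. By the previous paragraphs, some $\beta$ passes the test.

Finally, we replace the basis by an LLL-reduced basis for the trace
form~\cite{LLL}. The product of the Euclidean lengths of its vectors is at most
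$2^{O(D^2)}\rho^D$, and each length is at least $1$. Hence the integers
$\Tr(\omega_i\omega_j)$ and $\Tr(\omega_i\omega_j\omega_k)$ have $O(D^2)$ bits.
They determine the multiplication table through linear equations. So the size of
the table is bounded by one fixed polynomial in the degree, at every level of the
tower.

The step from degree $D$ to degree $2D$ takes time $2^{O(D)}$. Starting from $K_0$
and summing over the levels proves the proposition. \qed

\end{document}
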